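\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{assumption}{Assumption}

\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Util}{\mathsf{Util}}
\newcommand{\bx}{\bm{x}}
\newcommand{\by}{\bm{y}}
\newcommand{\bg}{\bm{g}}
\newcommand{\bX}{\bm{X}}
\newcommand{\bI}{\bm{I}}
\newcommand{\hx}{\widehat{\bm{x}}}
\newcommand{\hy}{\widehat{\bm{y}}}

\title{A Short Proof of Truthfulness of the Isotonic Mechanism\\ for Exponential Families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Isotonic Mechanism adjusts the review scores of an author's papers so that they agree with a ranking she supplies. Yan, Su and Fan proved that an author with convex additive utility does best by supplying the true ranking when the scores come from an exponential family. Their proof rests on a majorization theorem for isotonic regression and on the Hardy--Littlewood--P\'olya inequality. We give a self-contained proof, about one page long, that uses neither. The key observation is that the author's payoff, as a function of the raw scores, has subgradients in the isotonic cone. This follows by perturbing each of two least-squares solutions along the vector of marginal utilities. The same proof covers coarse rankings, and its equality case gives strict truthfulness for strictly convex utility.
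\end{abstract}

\section{Introduction}

Review scores at large machine learning conferences are noisy, and many authors submit several papers at once. \citet{su2021,su2026} proposed to reduce the noise by asking each author to rank her own submissions. \citet{yan2025} analyzed this proposal in a model where the variance of a score may depend on the quality of the paper.

In their model, an author has $n$ papers with independent scores $\bX=(X_1,\ldots,X_n)$, and $X_i$ has density $p_{\theta_i^*}$, where
\begin{equation}\label{eq:exp}
p_\theta(x)=\mathrm{e}^{\theta x-b(\theta)}c(x)
\end{equation}
with respect to a $\sigma$-finite measure $\rho$ on $\R$. The family is regular: the mean $b'(\theta)$ is finite, and the variance $b''(\theta)$ is finite and positive. The quality of paper $i$ is $\mu_i^*=b'(\theta_i^*)$, so qualities and natural parameters are ordered in the same way. Ties are allowed.

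Before the scores are revealed, the author reports a permutation $\pi$ of $\{1,\ldots,n\}$, listing her papers from best to worst. The \emph{Isotonic Mechanism} returns the adjusted scores
\begin{equation}\label{eq:mech}
\widehat{\bm\mu}=\mathop{\arg\min}_{\bm\mu\in\R^n}\ \sum_{i=1}^n(X_i-\mu_i)^2
\qquad\text{s.t.}\qquad \mu_{\pi(1)}\ge\cdots\ge\mu_{\pi(n)}.
\end{equation}
The main theorem of \citet{yan2025} says that she cannot gain by misreporting. The purpose of this paper is to prove that theorem directly from the definition \eqref{eq:mech}. We state the results in Section~\ref{sec:results}, compare with earlier proofs in Section~\ref{sec:related}, and give the proof in Section~\ref{sec:proof}.

\subsection{Truthfulness}\label{sec:results}

The assumptions are those of \citet{yan2025}.

\begin{assumption}[Utility]\label{ass:util}
The value of a report $\pi$ to the author is
\[
\Util(\pi)=\EE\left[\sum_{i=1}^n U(\widehat\mu_i)\right],
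\]
where $U:\R\to\R$ is convex and nondecreasing.
\end{assumption}

\begin{assumption}\label{ass:know}
The author knows a permutation $\pi^*$ with $\theta^*_{\pi^*(1)}\ge\cdots\ge\theta^*_{\pi^*(n)}$.
\end{assumption}

We impose no smoothness or growth condition on $U$. As shown below, $\Util(\pi)$ is always well defined in $(-\infty,\infty]$.

\begin{theorem}[{\citealp[Theorem 1]{yan2025}}]\label{thm:main}
If Assumptions \ref{ass:util} and \ref{ass:know} hold, then $\Util(\pi^*)\ge\Util(\pi)$ for every permutation $\pi$.
\end{theorem}

There is also a version with less detailed reports. Fix positive integers $n_1,\ldots,n_m$ with sum $n$. A \emph{coarse ranking} is an ordered partition $\bI=(I_1,\ldots,I_m)$ of the papers with $|I_r|=n_r$. Given $\bI$, the constraint in \eqref{eq:mech} is replaced by
\[
\mu_i\ge\mu_j\qquad\text{whenever } i\in I_r,\ j\in I_s,\ r<s,
\]
and $\Util(\bI)$ denotes the resulting expected utility. The true coarse ranking $\bI^*$ is obtained by cutting the list $\pi^*(1),\ldots,\pi^*(n)$ into consecutive pieces of lengths $n_1,\ldots,n_m$.

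\begin{theorem}[{\citealp[Theorem 2]{yan2025}}]\label{thm:coarse}
If Assumptions \ref{ass:util} and \ref{ass:know} hold, then $\Util(\bI^*)\ge\Util(\bI)$ for every coarse ranking $\bI$ with sizes $n_1,\ldots,n_m$.
\end{theorem}

\citet{yan2025} also remark that strict convexity makes Theorem~\ref{thm:main} strict. The appendix proves this in the following form.

\begin{prop}\label{prop:strict}
In Theorem~\ref{thm:main}, suppose that $U$ is strictly convex, that $(\theta^*_{\pi(1)},\ldots,\theta^*_{\pi(n)})$ is not in descending order, and that $\Util(\pi)<\infty$. Then $\Util(\pi^*)>\Util(\pi)$.
\end{prop}

\subsection{Related work}\label{sec:related}

The proof in \citet{yan2025} has a deterministic part and a probabilistic part. The deterministic part shows that the author's payoff does not decrease when two raw scores are put in the reported order. It quotes a lemma of \citet{su2021,su2026}, by which dominance of the partial sums of two vectors with equal totals implies majorization of their isotonic regressions. The Hardy--Littlewood--P\'olya inequality then turns majorization into a comparison of utilities. Majorization is also the tool in the later truthfulness results of \citet{guo2023} and \citet{wen2026}. Closely related monotonicity results appear in the literature on order-restricted testing \citep{robertson1982,cohen1994}.

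Our simplification replaces this whole part by Lemma~\ref{lem:sub}, which has a proof of a few lines. The shortest alternative we know derives Su's lemma from the least concave majorant formula for isotonic regression \citep[Theorem 1.2.1]{rwd1988}. That route still needs both the formula and the Hardy--Littlewood--P\'olya inequality, and the formula is specific to total orders. The argument here uses no formula or algorithm for the projection, and it is unchanged for partial orders. In particular, Theorem~\ref{thm:coarse} no longer requires the reduction to score-dependent full rankings used by \citet{yan2025}.

The ingredients are classical. Lemma~\ref{lem:sub} is in substance a restatement of the fact that isotonic regression minimizes every separable Bregman loss \citetext{\citealp{barlow1972}; \citealp[Theorem 1.5.1]{rwd1988}}, and its tangent-line step is also the first step in the usual proof of the Hardy--Littlewood--P\'olya inequality. \citet{yan2025} use the Barlow--Brunk theory to identify \eqref{eq:mech} with a constrained maximum likelihood estimator. What is new here, to our knowledge, is to apply the same idea to the author's utility, which removes majorization from the problem.

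The probabilistic part pairs each score vector with its transposition and compares likelihoods. We keep this step from \citet{yan2025}, in condensed form. It is a standard device for likelihood ratio orderings \citep{hollander1977,shanthikumar1991}. None of the results cited in this subsection is assumed in the proofs.

\section{Truthfulness}\label{sec:proof}

\subsection{Preliminaries}

For a set $E$ of ordered pairs of indices, consider the closed convex cone
\begin{equation}\label{eq:cone}
\cC=\{\bm v\in\R^n: v_i\ge v_j\text{ for all }(i,j)\in E\}.
\end{equation}
Write $\hx$ for the Euclidean projection of $\bx$ onto $\cC$, and put
\[
F(\bx)=\sum_{i=1}^n U(\widehat x_i).
\]
The function $F$ is continuous, because $U$ and the projection are. Let $U'$ denote the right derivative of $U$, which is finite and nondecreasing.

\begin{lemma}\label{lem:sub}
For $\by\in\R^n$, let $\bg=(U'(\widehat y_1),\ldots,U'(\widehat y_n))$. Then $\bg\in\cC$, and
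\[
F(\bx)-F(\by)\ge\langle\bg,\bx-\by\rangle\qquad\text{for all }\bx\in\R^n.
\]
\end{lemma}

\begin{proof}
Since $U'$ is nondecreasing, $\bg\in\cC$, and hence $\hx+\varepsilon\bg\in\cC$ for $\varepsilon>0$. For small $\varepsilon>0$ we also have $\hy-\varepsilon\bg\in\cC$: a tie $\widehat y_i=\widehat y_j$ is preserved because it forces $g_i=g_j$, and a strict inequality survives a small perturbation. These two points are no closer to $\bx$ and $\by$, respectively, than $\hx$ and $\hy$ are. Differentiating the squared distances at $\varepsilon=0$ gives
\[
\langle\bg,\bx-\hx\rangle\le0\le\langle\bg,\by-\hy\rangle.
\]
Combining this with the tangent-line inequality for $U$ at each $\widehat y_i$, we get
\begin{equation}\label{eq:chain}
F(\bx)-F(\by)\ge\langle\bg,\hx-\hy\rangle\ge\langle\bg,\bx-\by\rangle.
\end{equation}
This proves the lemma.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:main}

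Label the papers so that $\pi^*$ is the identity, and take $\cC=\{\bm v:v_1\ge\cdots\ge v_n\}$. Listing the papers in the reported order gives
\[
\Util(\pi)=\EE F(\pi\circ\bX),\qquad \pi\circ\bX=(X_{\pi(1)},\ldots,X_{\pi(n)}).
\]
By Lemma~\ref{lem:sub} with $\by=\bm0$, $F$ is bounded below by an affine function, so this expectation exists in $(-\infty,\infty]$.

Suppose that $\pi(k)>\pi(k+1)$, and let $\pi'$ be $\pi$ with these two entries exchanged. It suffices to show that $\Util(\pi')\ge\Util(\pi)$, since finitely many such exchanges sort any permutation into the identity.

Let $\tau$ exchange coordinates $k$ and $k+1$ of a vector, and let $f(\bx)=\prod_i p_{\theta^*_{\pi'(i)}}(x_i)$ be the density of $\pi'\circ\bX$ with respect to $\rho^{\otimes n}$. Then $\pi\circ\bX$ has density $f(\tau\bx)$. Put $\delta=\theta^*_{\pi'(k)}-\theta^*_{\pi'(k+1)}\ge0$. If $x_k\ge x_{k+1}$, then Lemma~\ref{lem:sub} with $\by=\tau\bx$ and the formula \eqref{eq:exp} give, respectively,
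\begin{align}
F(\bx)-F(\tau\bx)&\ge(g_k-g_{k+1})(x_k-x_{k+1})\ge0,\label{eq:F}\\
f(\bx)&=\mathrm{e}^{\delta(x_k-x_{k+1})}f(\tau\bx)\ge f(\tau\bx).\label{eq:f}
\end{align}
If $x_k<x_{k+1}$, the same statements apply to $\tau\bx$. Thus $F(\bx)-F(\tau\bx)$ and $f(\bx)-f(\tau\bx)$ never have opposite signs, which means that
\begin{equation}\label{eq:pair}
F(\bx)f(\bx)+F(\tau\bx)f(\tau\bx)\ \ge\ F(\bx)f(\tau\bx)+F(\tau\bx)f(\bx).
\end{equation}
The measure $\rho^{\otimes n}$ is invariant under $\tau$. Hence each term on the left integrates to $\Util(\pi')$, and each term on the right integrates to $\Util(\pi)$. Neither value is $-\infty$, so integrating \eqref{eq:pair} yields $2\,\Util(\pi')\ge2\,\Util(\pi)$. \qed

\subsection{Proof of Theorem \ref{thm:coarse}}

Again let $\pi^*$ be the identity. Cut the positions $1,\ldots,n$ into consecutive blocks $B_1,\ldots,B_m$ of sizes $n_1,\ldots,n_m$. In \eqref{eq:cone}, let $E$ consist of the pairs $(i,j)$ with $i$ in an earlier block than $j$. Every coarse ranking has the form $\bI=(\pi(B_1),\ldots,\pi(B_m))$ for a permutation $\pi$, and then $\Util(\bI)=\EE F(\pi\circ\bX)$. The identity gives $\bI^*$.

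To repeat Section~\ref{sec:main} with this cone, we only need $F(\bx)\ge F(\tau\bx)$ when $x_k\ge x_{k+1}$. If $k$ and $k+1$ lie in different blocks, then $\bg\in\cC$ gives $g_k\ge g_{k+1}$, and \eqref{eq:F} holds as written. If they lie in the same block, then $\tau$ is an isometry preserving $\cC$. It therefore commutes with the projection, and $F(\bx)=F(\tau\bx)$. \qed

\section{Discussion}

The proof shows which hypotheses matter. The monotonicity of $U$ is never used. Apart from finiteness of the means, the exponential family enters only through the inequality $f(\bx)\ge f(\tau\bx)$ in \eqref{eq:f}. Theorems~\ref{thm:main} and~\ref{thm:coarse} therefore hold for every convex $U$ and every family with finite means and monotone likelihood ratio.

Lemma~\ref{lem:sub} also gives the original theorem of \citet{su2021}, in which $\bX=\bm\mu^*+\bm z$ with exchangeable noise $\bm z$. If $\mu_1^*\ge\cdots\ge\mu_n^*$, then
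\[
F(\bm\mu^*+\bm z)-F(\pi\circ\bm\mu^*+\bm z)\ge\langle\bg,\bm\mu^*-\pi\circ\bm\mu^*\rangle\ge0
\]
by the rearrangement inequality, because $\bg$ is in descending order. Whenever the expectations exist, exchangeability identifies those of the two terms on the left with $\Util(\pi^*)$ and $\Util(\pi)$.

The results of \citet{yan2025} on the necessity of pairwise comparisons and on minimax estimation are separate from the truthfulness theorem, and we have not revisited them.

\appendix
\section{Appendix}

\subsection{Proof of Proposition \ref{prop:strict}}

We use the notation of Section~\ref{sec:main}. Choose $k$ with $\theta^*_{\pi(k)}<\theta^*_{\pi(k+1)}$, so that $\pi(k)>\pi(k+1)$ and $\delta>0$. By Theorem~\ref{thm:main} it suffices to prove $\Util(\pi')>\Util(\pi)$. This is immediate if $\Util(\pi')=\infty$. Otherwise all four terms in \eqref{eq:pair} are integrable, and it is enough to show that \eqref{eq:pair} is strict on a set of positive measure.

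Since $X_1$ is not constant, there is a $t$ with $0<\mathbb{P}(X_1>t)<1$. All members of the family have the same null sets, so the set
\[
A=\{\bx: f(\bx)>0,\ \ x_i>t\text{ for }i\le k,\ \ x_i\le t\text{ for }i>k\}
\]
has positive measure. Fix $\bx\in A$. Then $f(\bx)>f(\tau\bx)$ by \eqref{eq:f}, and it remains to show that $F(\bx)>F(\tau\bx)$.

Put $s=\min_{i\le k}x_i>t$. Replace $\widehat x_i$ by $\max\{\widehat x_i,s\}$ for $i\le k$ and by $\min\{\widehat x_i,t\}$ for $i>k$. The new vector lies in $\cC$, and none of its coordinates has moved farther from the corresponding coordinate of $\bx$. By uniqueness of the projection it equals $\hx$. Hence $\widehat x_k\ge s>t\ge\widehat x_{k+1}$.

Now let $\by=\tau\bx$ and suppose that $F(\bx)=F(\by)$. Then equality holds throughout \eqref{eq:chain} and \eqref{eq:F}. By strict convexity, equality in the tangent-line inequality forces $\hx=\hy$. Equality in \eqref{eq:F} forces $g_k=g_{k+1}$, and so $\widehat y_k=\widehat y_{k+1}$, because $U'$ is strictly increasing. This contradicts $\widehat x_k>\widehat x_{k+1}$. \qed

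\end{document}
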